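\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title[Quantum Painlev\'e equations and Lagrange interpolation]
{Hypergeometric solutions of the quantum Painlev\'e equations
by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nagoya's integral formulas for polynomial
solutions of the quantum Painlev\'e equations II--VI.
One application of Lagrange interpolation, with the integration variables
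as nodes, shows in all five cases that the Schr\"odinger operator sends
the integrand to a total derivative.
We also show that the original statement for type IV needs a correction,
and we prove it in corrected form.
\end{abstract}

\maketitle

\section{Introduction}

The Painlev\'e equations have quantum versions which keep their affine
Weyl group symmetries and are tied to the confluent
Knizhnik--Zamolodchikov (KZ) equations; see \cite{JNS}, \cite{NY}.
In the Schr\"odinger picture they read
\begin{equation}\label{eq sch}
\hbar\,\pa_t\Phi(x,t)=\widehat{H}_\mathrm{J}\,\Phi(x,t)
\qquad(\mathrm{J=II,III,IV,V,VI}),
\end{equation}
where $\hbar\in\C$ and $\widehat{H}_\mathrm{J}$ is a second order
differential operator in $x$ (Definition \ref{def hamiltonian}).
Nagoya \cite{N} discovered solutions which are polynomials in $x$ and
whose coefficients are hypergeometric integrals.

The simplest instance is
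\[
\widehat{H}_\mathrm{II}=\frac12(\hbar\pa_x)^2
-\Big(x^2+\frac t2\Big)\hbar\pa_x+ax,
\qquad
\rho_\mathrm{II}(u)=\exp\Big(-ut-\frac23u^3\Big).
\]
For $a=\hbar$ one finds
\[
(\widehat{H}_\mathrm{II}-\hbar\pa_t)\big(\rho_\mathrm{II}(u)(x-u)\big)
=\frac{\hbar}{2}\,\frac{\pa\rho_\mathrm{II}}{\pa u},
\]
so the integral of $\rho_\mathrm{II}(u)(x-u)$ over an Airy contour
satisfies \eqref{eq sch}. Each type has such a master function
$\rho_\mathrm{J}$ (Definition \ref{def master}), and the main theorem of
\cite{N} produces from it solutions in every degree.

\begin{thm}[Nagoya]\label{thm intro}
Let $m\in\Z_{\ge0}$ and $a=m\hbar$. Then \eqref{eq sch} is satisfied by
\begin{equation}\label{eq integral}
\Phi^\mathrm{J}_m(x,t)=\int_\Gamma\prod_{1\le i<j\le m}(u_i-u_j)^{2\hbar}
\prod_{i=1}^m\rho_\mathrm{J}(u_i)(x-u_i)\,du_i
\end{equation}
for every twisted $m$-cycle $\Gamma$ of the integrand.
\end{thm}

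We prove the full form of this result \cite[Theorem 2.5]{N}, which
includes a second family of parameters for type VI. For the types II,
III, V and VI our statement is exactly that of \cite{N}. For type IV, the
Hamiltonian and the integral printed in the arXiv text of \cite{N} do not
fit together, and one of them has to be changed. We prove both corrected
versions, one keeping the integral and one keeping the Hamiltonian.

Let us describe the earlier proofs. For type VI, Nagoya expands
\eqref{eq integral} in powers of $x$. He derives a differential
recurrence for the coefficients by symmetrization and integration by
parts, and matches it with the matrix of $\widehat{H}_\mathrm{VI}$.
For the other types he appeals to similar computations, or to the
integral solutions of the confluent KZ equations \cite{JNS}.
A shorter route starts from the loop equation of the $\beta$-ensembles
\cite{ACDKV}, \cite{MMM}; see Rumanov's account \cite[Section 3]{R}.
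It settles type II at once. For the other types it leaves unwanted
integrals, which must be eliminated by further identities.
Extensions of \eqref{eq integral} appear in \cite{MB}, for several
variables $x$, and in \cite{BHS}, for type II with a second insertion.

Our proof needs no recurrence, symmetrization or elimination.
Apply $\widehat{H}_\mathrm{J}-\hbar\pa_t$ to the integrand. Apart from
a factor $x$ for type III and $x-t$ for type VI, the result is a
polynomial in $x$ of degree less than $m$. It is therefore determined by
its values at $x=u_1,\dots,u_m$. At these points the time derivative and
the zeroth order term of the Hamiltonian drop out, and the $i$th term of
Lagrange's interpolation formula is visibly a derivative with respect to
$u_i$.

The ingredients are classical. Evaluating a second order operator at the
zeros of a polynomial is the device of Stieltjes \cite{St}. That the
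resulting terms turn into total derivatives is familiar from the
off-shell Bethe ansatz for the KZ equation \cite{B}. Integration by parts
in Selberg-type integrals is Aomoto's method \cite{A}, and for type VI our
total derivative is a generating function of those in
\cite[Lemma 2.6]{N}. What we add is the degree count which identifies
this total derivative without expanding it.

Section 2 contains the precise statement, the whole proof, and the
determinant formula for $\hbar=1$. Section 3, on which the proof does not
depend, compares it with the loop equation and explains the correction
for type IV.

\section{Integral formula}

We begin with the data of the problem. Throughout, $a,b,c,d,\hbar\in\C$
and $\ep=\pm1$.

\begin{dfn}\label{def hamiltonian}
The operators $\widehat{H}_\mathrm{J}$ are given by
\begin{align*}
t(t-1)\widehat{H}_\mathrm{VI}={}&x(x-1)(x-t)(\hbar\pa_x)^2\\
&-\big((a+b)(x-1)(x-t)+cx(x-t)+dx(x-1)\big)\hbar\pa_x\\
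&+a(b+c+d+\hbar)(x-t),\\
t\widehat{H}_\mathrm{V}={}&x(x-1)(\hbar\pa_x)^2
+\big(tx^2-(b+c+t)x+b\big)\hbar\pa_x\\
&+a(b+c-a+\hbar+t-tx),\\
-\ep\widehat{H}_\mathrm{IV}={}&x(\hbar\pa_x)^2
+(\ep x^2-tx-b)\hbar\pa_x-a(\ep x-t),\\
t\widehat{H}_\mathrm{III}={}&x^2(\hbar\pa_x)^2-(x^2+bx+t)\hbar\pa_x+ax,\\
\widehat{H}_\mathrm{II}={}&\tfrac12(\hbar\pa_x)^2
-\big(x^2+\tfrac t2\big)\hbar\pa_x+ax.
\end{align*}
We abbreviate each of these formulas to
\[
\delta\widehat{H}_\mathrm{J}=A(x)(\hbar\pa_x)^2+B(x)\hbar\pa_x+C(x),
\]
and we consider only those $t$ for which $\delta\ne0$.
\end{dfn}

\begin{dfn}\label{def master}
The master functions are
\begin{align*}
\rho_\mathrm{VI}(u)&=u^{-a-b-1}(1-u)^{-c-1}(t-u)^{-d},\\
\rho_\mathrm{V}(u)&=u^{-b-1}(1-u)^{-c-1}\exp(ut),\\
\rho_\mathrm{IV}(u)&=u^{-b-1}\exp(-ut+\ep u^2/2),\\
\rho_\mathrm{III}(u)&=u^{-b-1}\exp(t/u-u),\\
\rho_\mathrm{II}(u)&=\exp(-ut-2u^3/3).
\end{align*}
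\end{dfn}

\begin{re}
The choice $\ep=1$ gives the master function $\rho_\mathrm{IV}$ of
\cite{N}. The choice $\ep=-1$ gives the fourth Hamiltonian of \cite{NY},
up to the names of the parameters and the scalar term $at$.
\end{re}

\begin{thm}\label{thm main}
Let $m\in\Z_{\ge0}$, and suppose that
\begin{equation}\label{eq condition}
a=m\hbar,\qquad\text{or}\qquad
\mathrm{J=VI}\ \text{ and }\ b+c+d=(m-1)\hbar.
\end{equation}
Then, for every twisted $m$-cycle $\Gamma$, the integral
\eqref{eq integral} satisfies \eqref{eq sch}.
\end{thm}

We fix $\mathrm{J}$, write $\rho=\rho_\mathrm{J}$, and put
\[
W=\prod_{i<j}(u_i-u_j)^{2\hbar}\prod_{i}\rho(u_i),\qquad
P(x)=\prod_{j}(x-u_j),\qquad
P_i(x)=\prod_{j\ne i}(x-u_j).
\]
Thus $\Phi^\mathrm{J}_m=\int_\Gamma WP\,du$ with $du=du_1\cdots du_m$.
Let $X\subset\C^m$ be the set where the $u_i$ are distinct and all
$A(u_i)\neq0$. A twisted cycle is meant in the usual sense
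\cite{AK}, \cite{H}: it is a cycle in $X$ carrying a branch of $W$,
transported continuously with $t$, and $W$ decays rapidly along its
noncompact ends if there are any. As in \cite{N}, only two properties of
$\Gamma$ are used. One may differentiate under the integral sign, and
Stokes' formula
\begin{equation}\label{eq stokes}
\int_\Gamma\frac{\pa}{\pa u_i}(W\varphi)\,du=0
\end{equation}
holds for every polynomial $\varphi$ in $u_1,\dots,u_m$.

We factor $A=\ell\sigma$ as in the following table, whose last column
lists $\theta(u)=\delta\,\pa_t\log\rho(u)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\mathrm{J}&\ell(x)&\sigma(x)&B(u)/A(u)&\theta(u)\\ \hline
\mathrm{VI}&x-t&x(x-1)&-\frac{a+b}{u}-\frac{c}{u-1}-\frac{d}{u-t}
 &-\frac{d\,t(t-1)}{t-u}\\
\mathrm{V}&1&x(x-1)&-\frac bu-\frac{c}{u-1}+t&tu\\
\mathrm{IV}&1&x&-\frac bu-t+\ep u&\ep u\\
\mathrm{III}&x&x&-\frac bu-\frac{t}{u^2}-1&\frac tu\\
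\mathrm{II}&1&\frac12&-t-2u^2&-u
\end{array}
\]
Comparing the column $B/A$ with Definition \ref{def master}, we read off
\begin{equation}\label{eq pearson}
\frac{B(u)}{A(u)}=\frac{\pa}{\pa u}\log\big(\sigma(u)\rho(u)\big).
\end{equation}

\medskip

{\bf A proof of Theorem \ref{thm main}.}
Fix $(u_1,\dots,u_m)\in X$. We have
$\delta(\widehat{H}_\mathrm{J}-\hbar\pa_t)(WP)=WR$, where $R$ is the
following polynomial in $x$:
\begin{equation}\label{eq R}
R=\hbar^2AP''+\hbar BP'+\Big(C-\hbar\sum_{j}\theta(u_j)\Big)P.
\end{equation}
By Lemma \ref{lem degree} below, $R/\ell$ is a polynomial of degree less
than $m$. Lagrange interpolation at $u_1,\dots,u_m$ therefore gives
\[
R(x)=\ell(x)\sum_{i=1}^m\frac{R(u_i)}{\ell(u_i)P'(u_i)}\,P_i(x).
\]
The last term of \eqref{eq R} vanishes at $x=u_i$. From $P=(x-u_i)P_i$ we
get $P''(u_i)/P'(u_i)=2P_i'(u_i)/P_i(u_i)$. Hence, by \eqref{eq pearson},
\[
\frac{R(u_i)}{\ell(u_i)P'(u_i)}
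=\hbar\,\sigma(u_i)\bigg(\sum_{j\ne i}\frac{2\hbar}{u_i-u_j}
+\frac{B(u_i)}{A(u_i)}\bigg)
=\frac{\hbar}{W}\,\frac{\pa}{\pa u_i}\big(\sigma(u_i)W\big).
\]
Since $P_i$ does not depend on $u_i$, it follows that
\begin{equation}\label{eq key}
\delta(\widehat{H}_\mathrm{J}-\hbar\pa_t)(WP)
=\hbar\,\ell(x)\sum_{i=1}^m\frac{\pa}{\pa u_i}\big(\sigma(u_i)WP_i\big).
\end{equation}
By \eqref{eq stokes}, the integral of the right hand side over $\Gamma$
is zero. \qed

\begin{lem}\label{lem degree}
Under the condition \eqref{eq condition}, $R/\ell$ is a polynomial in $x$
of degree less than $m$.
\end{lem}

\begin{proof}
If $m=0$, then $R=C=0$. Let $m\ge1$, and note that
$\widehat{H}_\mathrm{J}$ raises degrees by at most one.

Suppose first that $\mathrm{J=III,VI}$, so that $\ell=x-z$ with $z=0,t$,
respectively. The coefficient of $x^{m+1}$ in $R$ is $a-m\hbar$ for III
and $(a-m\hbar)(b+c+d-(m-1)\hbar)$ for VI. Hence $\deg R\le m$.
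In both cases $A(z)=C(z)=0$ and $\theta(u)=B(z)/(z-u)$, so
\[
R(z)=\hbar B(z)\Big(P'(z)-P(z)\sum_{j}\frac{1}{z-u_j}\Big)=0.
\]

Suppose next that $\mathrm{J=II,IV,V}$, so that $\ell=1$. Here
$\theta(u)=\lambda u$, where $\lambda=-1,\ep,t$, respectively, is the
coefficient of $x^2$ in $B$. The coefficient of $x$ in $C$ is
$-a\lambda$. We compute modulo polynomials of degree less than $m$.
As $a=m\hbar$, the two derivative terms of
$\delta\widehat{H}_\mathrm{J}$ multiply $x^m$ by
\[
-ax,\qquad a(\ep x-t),\qquad a(a-\hbar+tx-b-c-t),
\]
respectively, and this is $-C$ in each case. Therefore
\[
\delta\widehat{H}_\mathrm{J}\,x^m\equiv0,\qquad
\delta\widehat{H}_\mathrm{J}\,x^{m-1}
\equiv\big((m-1)\hbar-a\big)\lambda x^m=-\hbar\lambda x^m.
\]
With $s=u_1+\dots+u_m$ we have $P=x^m-sx^{m-1}+\cdots$. Thus
$R=\delta\widehat{H}_\mathrm{J}P-\hbar\lambda sP\equiv0$.
\end{proof}

The determinant solutions \cite[Corollary 2.7]{N} follow by way of
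Heine's formula \cite[Chapter II]{Sz}, whose proof we recall.

\begin{cor}
Let $\hbar=1$ and assume \eqref{eq condition}. Let $\Gamma_1$ be a twisted
$1$-cycle for $\rho$, and put $\tau_k=\int_{\Gamma_1}u^k\rho(u)\,du$.
Then \eqref{eq sch} is satisfied by
\[
D_m(x,t)=\begin{vmatrix}
\tau_0&\tau_1&\cdots&\tau_m\\
\vdots&\vdots&&\vdots\\
\tau_{m-1}&\tau_m&\cdots&\tau_{2m-1}\\
1&x&\cdots&x^m
\end{vmatrix}.
\]
\end{cor}

\begin{proof}
Put $\Delta=\prod_{i<j}(u_j-u_i)$. Then $\Delta P$ is the Vandermonde
determinant of $u_1,\dots,u_m,x$. Multiplying its $i$th row by
$u_i^{i-1}\rho(u_i)$ for $1\le i\le m$ and integrating over $\Gamma_1^m$
gives $D_m$. Averaging over the permutations of the $u_i$ replaces
$\prod_iu_i^{i-1}$ by $\Delta/m!$, so
$m!\,D_m=\int_{\Gamma_1^m}WP\,du$. For $\hbar=1$ both sides of
\eqref{eq key} are regular along $u_i=u_j$, and the $i$th term on the
right integrates to zero over $u_i\in\Gamma_1$.
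\end{proof}

\section{Relation to the earlier formulas}

Put $v=\rho'/\rho$ and $\Phi=\Phi_m^\mathrm{J}$. The loop equation
\cite[(3.7)]{R} is obtained by expanding
$\int_\Gamma\sum_i\pa_{u_i}(WP_i)\,du=0$ in partial fractions. In our
notation it reads
\begin{equation}\label{eq loop}
\hbar\,\pa_x^2\Phi+v(x)\,\pa_x\Phi
=\int_\Gamma WP\sum_{i=1}^m\frac{v(x)-v(u_i)}{x-u_i}\,du.
\end{equation}
We indicate what is still needed to pass from \eqref{eq loop} to
\eqref{eq sch}.

\subsection{The case of $\mathrm{J=VI}$}
The right hand side of \eqref{eq loop} is a combination of the integrals
\[
S_z=\int_\Gamma WP\sum_{i}\frac{1}{u_i-z}\,du\qquad(z=0,1,t),
\]
and only the term with $S_t$ is a multiple of $\pa_t\Phi$. To remove the
other two, one expands the further identities
\[
\int_\Gamma\sum_i\pa_{u_i}(WP)\,du=0,\qquad
\int_\Gamma\sum_i\pa_{u_i}(u_iWP)\,du=0,
\]
solves for the terms with $S_0$ and $S_1$, substitutes, and collects the
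coefficients of $\widehat{H}_\mathrm{VI}$. Since
\[
\sigma(u_i)P_i=\sigma(x)P_i-(x-1)P-u_iP,
\]
the right hand side of \eqref{eq key} is the combination of the three
identities to which this elimination leads. In Section 2 the three
expansions and the elimination are replaced by the vanishing of one
leading coefficient and of the value $R(t)$.

\subsection{The cases of $\mathrm{J=V,III,II}$}
For type V the integrals to be eliminated from \eqref{eq loop} are again
$S_0$ and $S_1$. For type III it is $\int_\Gamma WP\sum_iu_i^{-2}\,du$.
For type II there is none: $\sigma$ is constant, and \eqref{eq key}
integrates to a multiple of the loop equation itself. In this one case
the two arguments differ only in how the identity is verified.

\subsection{The case of $\mathrm{J=IV}$}
Here the integral to be eliminated is $S_0$. It remains to account for
the difference between our $\widehat{H}_\mathrm{IV}$ and the operator
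printed in \cite[Definition 2.1]{N}, namely
\[
\widehat{H}^{\,\circ}_\mathrm{IV}
=x(\hbar\pa_x)^2+(x^2-tx-b)\hbar\pa_x-ax-(a-2b)t.
\]
It is paired there with the integral \eqref{eq integral} for $\ep=1$.
Theorem \ref{thm main} gives the equation which that integral does
satisfy. We now show that a change was necessary, and we give the
integral which belongs to $\widehat{H}^{\,\circ}_\mathrm{IV}$.

\begin{prop}
Let $\hbar\ne0$, $m\in\Z_{\ge0}$ and $a=m\hbar$, and consider the equation
\begin{equation}\label{eq printed}
\hbar\,\pa_t\Phi=\widehat{H}^{\,\circ}_\mathrm{IV}\Phi.
\end{equation}
\begin{enumerate}
\item If $\ep=1$ and $\Phi^\mathrm{IV}_m$ is a nonzero solution of
\eqref{eq printed}, then $m=b=0$.
\item For every twisted cycle $\Gamma$ of its integrand, the function
\[
e^{(b-a)t^2/\hbar}\int_\Gamma\prod_{i<j}(u_i-u_j)^{-2\hbar}
\prod_{i=1}^m u_i^{b-1}e^{u_it-u_i^2/2}(x-u_i)\,du_i
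\]
is a solution of \eqref{eq printed}.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\widehat{H}^{\,\circ}_\mathrm{IV}=K+2(b-a)t$, where
\[
K=x(\hbar\pa_x)^2+(x^2-tx-b)\hbar\pa_x-a(x-t).
\]

(1) Let $\Phi=\Phi^\mathrm{IV}_m$. Theorem \ref{thm main} with $\ep=1$
says that $K\Phi=-\hbar\pa_t\Phi$. Together with \eqref{eq printed} this
gives $\hbar\pa_t\Phi=(b-a)t\Phi$. Hence
$\Phi=e^{(b-a)t^2/(2\hbar)}f(x)$, where $f$ is a nonzero polynomial with
$Kf=(a-b)tf$. The coefficient of $t$ in this equation gives
$\hbar xf'=bf$, so $f$ is a multiple of some $x^k$, and $b=k\hbar$.
The part free of $t$ then becomes
\[
(k-m)\hbar x^{k+1}-k\hbar^2x^{k-1}=0.
\]
Thus $k=m=0$ and $b=0$.

(2) Apply Theorem \ref{thm main} with $\ep=-1$ and with $(\hbar,a,b,t)$
replaced by $(-\hbar,-a,-b,-t)$. This substitution preserves $\hbar\pa_t$
and the condition $a=m\hbar$. It turns $\widehat{H}_\mathrm{IV}$ into
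$K$, and \eqref{eq integral} into the integral in (2). The exponential
prefactor supplies the remaining term $2(b-a)t$.
\end{proof}

\end{document}
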